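# Every increasing diffeomorphism of the line is a product of two reversible ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Farrell and Short proved that every increasing smooth diffeomorphism of ℝ is a product of four reversible ones, and asked for the optimal number. We show that it is two, and that both factors can be taken in any prescribed nontrivial reversible conjugacy class. The optimal number is also two in class $C^r$ for every finite $r\ne2$. It is exactly three in class $C^{1+bv}$, and at most three in the $C^2$ and real-analytic classes.

## 1. Introduction

For $r\in\{0,1,2,\dots,\infty,\omega\}$, let $G^r$ be the group of increasing $C^r$ diffeomorphisms of ℝ. Here $r=0$ means homeomorphisms and $r=\omega$ means real-analytic diffeomorphisms. We also allow $r=\mathrm{PL}$ (piecewise linear, with locally finitely many break points) and $r=1+bv$ (class $C^1$, with derivative locally of bounded variation).

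Write $G^r_c$ for the subgroup of compactly supported elements and $C(f)$ for the conjugacy class of $f$ in $G^r$. An element $f$ is *reversible* if $f^{-1}\in C(f)$. Let $m(r)$ be the least $m$ such that every element of $G^r$ is a product of $m$ reversible elements. Since $x\mapsto x+1$ is not reversible, $m(r)\ge2$.

### Previous results

O'Farrell and Short [OS] proved that the reversible elements of $G^\infty$ are the conjugates of the maps that fix the integers and satisfy
$$f(x+1)=f^{-1}(x)+1. \tag{1}$$
They deduced that $m(\infty)\le4$. They asked for the value of $m(\infty)$, and for analogous results in the $C^r$ and analytic classes.

O'Farrell's survey [O] records the bound four for $r=\infty$, $r=0$ and $r=\mathrm{PL}$, the last due to Gill and Short [GS]. I know of no later improvement. Bhat and Vlamis [BV] proved that every element of $G^\infty$ is a commutator. Their proof writes it as a product of two maps without fixed points, and such maps are never reversible in $G^\infty$.

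### New results

**Theorem A.** *Let $r\in\{0,1,3,4,\dots,\infty,\mathrm{PL}\}$ and $f\in G^r$. Then $C(f)\,C(f)=G^r$ if and only if $f$ is reversible and its support is unbounded above and below. In particular $m(r)=2$.*

*For $3\le r\le\infty$, an element $f\neq\mathrm{id}$ is reversible if and only if every element of $G^r$ is a product of two conjugates of $f$.*

This follows from a more general description of products of two conjugacy classes. Call $f$ *oscillating* if $f-\mathrm{id}$ takes both signs on every half-line. Say that $f$ and $g$ are *conjugate at an end* of ℝ if $f$ agrees with some conjugate of $g$ near that end.

**Theorem B.** *Let $r\ne\omega$, let $f,g\in G^r$ be oscillating, and let $F\in G^r\setminus\{\mathrm{id}\}$. If $F$ has compact support, assume that $G_c^r$ is perfect. Then $F\in C(f)\,C(g^{-1})$ if and only if $f$ and $g$ are conjugate at each end near which $F$ is the identity.*

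The group $G^r_c$ is known to be perfect for every $r$ in Theorem A. See [M1] for $r=0$, [M2] for $1\le r<\infty$ with $r\neq2$, [Th, E2] for $r=\infty$, and [E1] for PL. The next theorem treats the remaining classes.

**Theorem C.**

1. *Let $r\in\{1+bv,\,2,\,\omega\}$ and let $f\ne\mathrm{id}$ be reversible in $G^r$. Every element of $G^r$ is a product of at most three conjugates of $f$.*
2. *$m(1+bv)=3$.*
3. *The first assertion of Theorem A holds for $r=2$ if and only if $G^2_c$ is perfect.*

Perfectness of $G^2_c$ is the exceptional case of Mather's theorem and, as far as I know, is still open. I do not determine whether $m(2)$ and $m(\omega)$ equal two or three.

### Method and credit

We construct $u$ and $v$ with $u=Fv$ that are conjugate to $f$ and $g$ near their fixed points. The obstructions to global conjugacy are circle diffeomorphisms, which are versions of Mather's invariant. Changing such an invariant by inserting maps supported in fundamental domains is a known technique; see [BCW, §3.1], [EN] and [EM, Lemma 3.9].

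Here the invariants of $u$ and $v$ must be corrected simultaneously, while $uv^{-1}$ stays fixed. If $F$ has noncompact support, we push the errors to infinity. Otherwise we arrange that $u$ and $v$ cross a common interval in opposite directions. They then read the inserted maps in opposite orders, and perfectness lets us prescribe the two products independently.

## 2. Two elementary lemmas

In Sections 2–4 we fix $r\ne\omega$ and put $G=G^r$. "Diffeomorphism" always means an increasing one of class $r$. We write $[a,b]=aba^{-1}b^{-1}$.

**Lemma 1 (interpolation).** *Let $p<q$, and let $w_p,w_q$ be germs of diffeomorphisms at $p,q$ with $w_p(p)<w_q(q)$.*

(a) *There is a diffeomorphism $w$ from a neighbourhood of $[p,q]$ onto its image with these germs.*

(b) *If $L$ is continuous and increasing, with $w_p(p)>L(p)$ and $w_q(q)>L(q)$, we can arrange $w>L$ on $[p,q]$. The same holds with these three inequalities reversed.*

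*Proof.* (a) Choose a positive derivative with the given germs and with integral $w_q(q)-w_p(p)$. For $r=0$ or PL, join short pieces of the two germs by a segment.

(b) Choose $s\in(p,q)$ with $L(s)<w_p(p)$, and choose $y$ with $\max(w_p(p),L(q))<y<w_q(q)$. Apply (a) on $[p,s]$ and on $[s,q]$, using the germ $x\mapsto x-s+y$ at $s$. Then $w>L(s)$ on the first interval and $w>L(q)$ on the second. The reversed case is symmetric. ∎

A *bump* of $w\in G$ is a component of $\{x:w(x)\ne x\}$. Every bump $I$ has a *translation chart*: a diffeomorphism $I\to\mathbb R$ conjugating $w$ to $x\mapsto x+\varepsilon$, where $\varepsilon=\pm1$ is the sign of $w-\mathrm{id}$ on $I$. To construct one, use Lemma 1(a) on a fundamental domain and extend equivariantly. If $w(x)=x+\varepsilon$ already holds on an open interval $J\subset I$ of length greater than 1, we can take the chart to be the identity on $J$.

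Let $D$ be the group of orientation-preserving diffeomorphisms of $\mathbb R/\mathbb Z$ of class $r$. Call an element of $D$ *local* if it is the identity near some point.

**Lemma 2.** (a) *Every element of $D$ is a product of two local elements.*

(b) *Suppose $G_c$ is perfect. For all $A,B\in D$ there are local elements $\gamma_1,\dots,\gamma_{14}$ with*
$$\gamma_{14}\cdots\gamma_2\gamma_1=A,\qquad \gamma_1\gamma_2\cdots\gamma_{14}=B.$$

*Proof.* (a) Given $A$, choose points $p$ and $q\notin\{p,A(p)\}$. Cut the circle at $q$. Lemma 1(a) gives $A_1\in D$ equal to $A$ near $p$ and to the identity near $q$. Then $A=A_1(A_1^{-1}A)$.

(b) First, every $h\in G_c$ is a product of two commutators. We recall the argument of [BIP] and [Ts]. Write $h=c_1\cdots c_k$ with $c_i=[a_i,b_i]$, where all $a_i,b_i$ are supported in a compact interval $J$. Choose $s\in G_c$ moving $J$ entirely to its right, and write $x^{(i)}=s^ixs^{-i}$. The intervals $s^i(J)$ are disjoint. Hence $P=\prod_{i=0}^{k-1}(c_{i+1}\cdots c_k)^{(i)}$ satisfies $[P,s]=h\prod_{i=1}^k(c_i^{-1})^{(i)}$, and so
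$$h=[P,s]\,\Big[\prod_{i=1}^k a_i^{(i)},\ \prod_{i=1}^k b_i^{(i)}\Big].$$

Now use (a) to write $A=\gamma_2\gamma_1$, and put $Q=(\gamma_1\gamma_2)^{-1}B$. The elements of $D$ equal to the identity near a given point form a group isomorphic to $G_c$. So (a) and the preceding paragraph give
$$Q=[a_1,b_1][a_2,b_2][a_3,b_3][a_4,b_4],$$
where for each $j$ the maps $a_j,b_j$ are the identity near a common point.

Append to $\gamma_1,\gamma_2$ the four triples $a_j,\ b_j,\ (b_ja_j)^{-1}$. Each triple has product $[a_j,b_j]$ in the order written, and product $\mathrm{id}$ in the opposite order. ∎

## 3. Markings and their correction

A *frame* for $f\in G$ is a sequence of bumps $I_n=I_n(f)$, $n\in\mathbb Z$, arranged from left to right and tending to $\pm\infty$ as $n\to\pm\infty$, such that $f-\mathrm{id}$ has sign $(-1)^n$ on $I_n$. Every oscillating map has a frame.

The *blocks* of the frame are the compact intervals $K_n=[\sup I_{n-1},\inf I_n]$. A block may be a point, and we assume nothing about the dynamics inside it. Orbits in $I_{n-1}\cup I_n$ converge to $K_n$ in forward time if $n$ is odd, and in backward time if $n$ is even.

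Fix $f$ with a frame. An *$f$-marking* of $w\in G$ consists of a frame for $w$ and, for each $n$, the germ $\alpha_n$ of a diffeomorphism along $K_n(w)$, such that
$$\alpha_n(K_n(w))=K_n(f),\qquad \alpha_nw=f\alpha_n.$$
The formula $\alpha_n=f^{-k}\alpha_nw^k$, with $k\to+\infty$ for odd $n$ and $k\to-\infty$ for even $n$, extends $\alpha_n$ uniquely to a conjugacy
$$I_{n-1}(w)\cup K_n(w)\cup I_n(w)\longrightarrow I_{n-1}(f)\cup K_n(f)\cup I_n(f).$$
Call $I_n(w)$ *correct* if $\alpha_{n+1}=f^{j}\alpha_n$ on $I_n(w)$ for some $j\in\mathbb Z$.

**Lemma 3.** *If every $I_n(w)$ is correct, then $w\in C(f)$.*

*Proof.* Starting from $j_0=0$, choose integers $j_n$ so that consecutive maps $f^{j_n}\alpha_n$ agree on their common domain. Together they form a conjugacy in $G$. ∎

Suppose $\varphi\in G$ has compact support in $I=I_n(w)$ and $w\varphi$ has no fixed point in $I$. Then $w\varphi$ inherits the frame and the germs $\alpha_n$. Correctness of the frame bumps other than $I$ is unaffected. The next lemma describes the effect on $I$.

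**Lemma 4.** *Let $I$ be a frame bump of an $f$-marked map $w$. Identify $I$ with ℝ by a translation chart, so that $w(x)=x+\varepsilon$. There is $T\in D$ with the following property.*

*Let $t_1,\dots,t_k\in\mathbb R$ satisfy $t_{i+1}\ge t_i+1$, and let $\gamma_i\in D$ be the identity near $t_i \bmod 1$. Let $\varphi$ preserve each $[t_i,t_i+1]$, induce $\gamma_i$ there, and be the identity elsewhere. Then $w\varphi$ has no fixed point in $I$, and $I$ is correct for $w\varphi$ provided that*
$$T=\begin{cases}\gamma_k\cdots\gamma_1&\text{if }\varepsilon=+1,\\ \gamma_1\cdots\gamma_k&\text{if }\varepsilon=-1.\end{cases}\tag{2}$$

*Proof.* Let $\alpha^+$ and $\alpha^-$ be the conjugacies on $I$ that come from its attracting and repelling ends. The map $(\alpha^+)^{-1}\alpha^-$ commutes with $w$, so it induces an element $T\in D$.

Since $|\varphi(x)-x|<1$, the map $\tilde w=w\varphi$ has no fixed point in $I$. The sequences defining
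$$P^\pm=\lim_{j\to\pm\infty}w^{-j}\tilde w^{\,j}$$
are eventually constant on compact subsets of $I$. Their limits are diffeomorphisms of $I$ with $P^\pm\tilde w=wP^\pm$, and the extended conjugacies for $\tilde w$ are $\alpha^\pm P^\pm$. Thus $I$ is correct for $\tilde w$ exactly when
$$P^+(P^-)^{-1}=w^j(\alpha^+)^{-1}\alpha^-\quad\text{for some }j\in\mathbb Z,$$
that is, when $P^+(P^-)^{-1}$ induces $T$.

The induced map sends the class modulo 1 of the distant past of a $\tilde w$-orbit to the class of its distant future. Each $[t_i,t_i+1)$ is a fundamental domain for $\tilde w$, so the orbit meets it exactly once. At that step its class changes by $\gamma_i$, and at all other steps its class is unchanged. The intervals are met in increasing order if $\varepsilon=1$ and in decreasing order if $\varepsilon=-1$. So the induced map is the product in (2). ∎

**Lemma 5 (correction at an endpoint).** *Let $e$ be an endpoint of a frame bump $I$ of a marked map $w$, and let $z\in G$ satisfy $z(e)\ne e$. For every sufficiently small open interval $U\ni e$, there is $\varphi\in G$ with compact support in $U\cap I$ such that $I$ is a correct bump of $w\varphi$, and $z\varphi$ has no fixed point in $U$.*

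*Proof.* Take $U$ so small that $z(U)\cap U=\emptyset$. In a translation chart, $U\cap I$ contains a half-line. Factor $T$ by Lemma 2(a), and apply Lemma 4 with two unit intervals inside this half-line. Finally, $z\varphi(U)=z(U)$ is disjoint from $U$. ∎

We also need standard copies of the blocks.

**Lemma 6 (local models).** *Let $f$ have a frame, let $n\in\mathbb Z$, and put $s=(-1)^{n-1}$. There are $f_n\in G$ and a compact interval $K\subset(-\frac14,\frac14)$ such that:*

- *the germ of $f_n$ along $K$ is conjugate to the germ of $f$ along $K_n$;*
- *$f_n-\mathrm{id}$ has sign $s$ to the left of $K$ and sign $-s$ to the right;*
- *$f_n(x)=x+s$ for $x\le-\frac32$, and $f_n(x)=x-s$ for $x\ge\frac32$;*
- *$|f_n-\mathrm{id}|<2$.*

*Proof.* Let $n$ be odd. After an affine conjugation, $-\frac14\in I_{n-1}$ and $\frac14\in I_n$, so $f$ maps $[-\frac14,\frac14]$ into itself. Put $f_n=f$ on this interval, and use the prescribed translations for $|x|\ge\frac32$. Fill the two gaps by Lemma 1(b) with $L=\mathrm{id}$. On the gaps, monotonicity gives $|f_n-\mathrm{id}|\le\frac14+\frac32<2$.

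For even $n$, apply the same construction to $f^{-1}$ and invert the result. ∎

## 4. Proof of Theorem B

Suppose $F=uv^{-1}$ with $u\in C(f)$ and $v\in C(g)$. Then $u=v$ near each end near which $F$ is the identity. This proves necessity.

For sufficiency we construct $u\in C(f)$ and $v\in C(g)$ with $u=Fv$. We may replace each of $F,f,g$ by a conjugate. We may also conjugate all three by $x\mapsto-x$. So there are three cases, and we attach an index set $N$ to each.

- **Case I.** The support of $F$ is unbounded above and below. Put $N=\mathbb Z$.
- **Case II.** It is bounded below but not above. Put $N=\{1,2,3,\dots\}$.
- **Case III.** It is compact. Put $N=\{1\}$.

### Step 1. Normalisation

If $F(y)\ne y$, the closed interval with endpoints $F^{-15}(y)$ and $F^{15}(y)$ corresponds to $[-30,30]$ in a chart where $F$ is $x\mapsto x\pm2$. This interval tends to $\pm\infty$ with $y$. So we can choose a disjoint, locally finite family of such intervals, indexed in increasing order by $N$.

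Translate the $n$th chart by $100n$, and join the charts by Lemma 1(a) to form an element of $G$. After conjugating $F$ by it, we have
$$F(x)=x+2\sigma_n\quad\text{for }|x-100n|\le28,\ n\in N,\qquad\text{where }\sigma_n=\pm1.\tag{3}$$
Put $S_n=[100n-20,\,100n+20]$ for $n\in N$.

Next we choose frames for $f$ and $g$. In Case I any frames will do.

In Case II, conjugate $g$ so that $f=g$ and $F=\mathrm{id}$ on $(-\infty,-R]$ for some $R>200$. Choose frames with $I_n(f)=I_n(g)\subset(-\infty,-R)$ for $n\le0$.

In Case III, join the conjugacies at the two ends by Lemma 1(a). We may then assume that $f=g$ and $F=\mathrm{id}$ outside $(-R,R)$ for some $R>200$. Choose a common frame with $I_0\subset(-\infty,-R)$ and $I_1\subset(R,\infty)$.

### Step 2. A marked pair with $u=Fv$

Fix $n\in N$ and put $s=(-1)^{n-1}$. In this paragraph and the next we move the origin to $100n$. Let $f_n,g_n$ be local models from Lemma 6. Near $S_n$, define $u$ and $v$ by the relation $u=v+2\sigma_n$ and the following table.

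| | $x\le0$ | $x\ge0$ |
|---|---|---|
| $\sigma_n=s$ | $v(x)=g_n(x+17)-17$ | $u(x)=f_n(x-17)+17$ |
| $\sigma_n=-s$ | $u(x)=f_n(x+17)-17$ | $v(x)=g_n(x-17)+17$ |

On $(-15,15)$ the left formula gives $x-s$ and the right formula gives $x+s$, so the definitions are compatible with $u=v+2\sigma_n$. Since $|v-\mathrm{id}|<4$, (3) gives $u=Fv$ near $S_n$. Lemma 6, including the bound on the displacement, shows:

> $(\ast)$ Each of $u,v$ has one copy of a block in $S_n$. The two copies are disjoint. On $S_n$, the displacement of each map has sign $(-1)^{n-1}$ to the left of its own block and sign $(-1)^n$ to the right.

In Cases II and III, choose $p\in I_0(f)$ and put $v=f$ near $(-\infty,p]$. In Case III also choose $q\in I_1(f)$ and put $v=f$ near $[q,\infty)$. On these half-lines $Fv=v=f=g$.

It remains to define $v$ on the bounded gaps between consecutive pieces. At the two ends of any one gap, $v-\mathrm{id}$ and $Fv-\mathrm{id}$ all have the same sign. The two values of $v$ there are in increasing order, because $v$ moves the endpoints of each $S_n$ by at most 3, while $v(p)<-R$ and $v(q)>R$.

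Apply Lemma 1(b) to obtain $v>\max(\mathrm{id},F^{-1})$ on the gap if the common sign is positive, and $v<\min(\mathrm{id},F^{-1})$ if it is negative. Then $v-\mathrm{id}$ and $Fv-\mathrm{id}$ keep that sign throughout the gap.

We now have $v\in G$ and $u=Fv$, where $u$ is $f$-marked and $v$ is $g$-marked. For $n\in N$, the $n$th blocks are those in $(\ast)$. For $n\notin N$, they equal $K_n(f)$, and we take $\alpha_n=\mathrm{id}$. In particular, the bumps $I_n(u)$ and $I_n(v)$ are already correct when $n,n+1\notin N$.

### Step 3. The basic move

Replacing $(u,v)$ by $(u\varphi,v\varphi)$ preserves the relation $u=Fv$.

Let $I$ be a frame bump of one of the two maps, with an endpoint $e\in S_n$. By $(\ast)$, $e$ lies in a frame bump $I'$ of the other map, of index $n-1$ or $n$. Apply Lemma 5 with $U\subset I'\cap S_n$ of length less than 1, and make the replacement above.

Both maps keep their frames and markings. The bump $I$ becomes correct, and $I'$ is the only bump that can cease to be correct. We call this *correcting $I$ at $e$*.

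### Step 4. Cases I and II

In Case I, first list the frame bumps of negative index of both maps, in decreasing order of their left endpoints. Correct each in turn at its left endpoint $e$. The disturbed bump has negative index and contains $e$, so it comes later in the list.

Then, in both cases, list the frame bumps of index at least 0 of both maps, in increasing order of their right endpoints. These endpoints lie in $S_1,S_2,\dots$. Correct each in turn at its right endpoint $e$. The disturbed bump has index at least 0 and contains $e$, so it comes later in this second list.

Every move is supported in some $S_n$, and each $S_n$ is used at most twice. So the process stabilises on compact sets and defines marked maps $u,v\in G$ with $u=Fv$. No bump is disturbed after its turn, so all frame bumps are correct. Lemma 3 gives $u\in C(f)$ and $v\in C(g)$.

### Step 5. Case III

Write $\{u,v\}=\{w,z\}$, where the block of $w$ in $S_1$ lies to the left of the block of $z$. Only the four bumps of index 0 or 1 may be incorrect. By Step 2, the interval $J=(85,115)$ lies in $I_1(w)\cap I_0(z)$, and
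$$w(x)=x-1,\qquad z(x)=x+1\qquad(x\in J).\tag{4}$$

Correct $I_0(w)$ at its right endpoint, which disturbs only $I_0(z)$. Correct $I_1(z)$ at its left endpoint, which disturbs only $I_1(w)$. These endpoints lie within $\frac14$ of $83$ and $117$, so (4) still holds.

Choose translation charts for $I_0(z)$ and $I_1(w)$ that are both the identity on $J$. Let $A$ and $B$ be the respective elements $T$ given by Lemma 4, and take $\gamma_1,\dots,\gamma_{14}$ from Lemma 2(b).

Choose $t_i\in[84+2i,\,85+2i)$ so that $\gamma_i$ is the identity near $t_i\bmod 1$. The intervals $[t_i,t_i+1]$ are disjoint and lie in $J$. Therefore Lemma 4 produces the same map $\varphi$ in both charts. Since
$$\gamma_{14}\cdots\gamma_1=A\quad\text{and}\quad\gamma_1\cdots\gamma_{14}=B,$$
the bump $I_0(z)$ is correct for $z\varphi$, and the bump $I_1(w)$ is correct for $w\varphi$. All frame bumps of $u\varphi$ and $v\varphi$ are now correct, and Lemma 3 completes the proof. ∎

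## 5. Proof of Theorem A

We use Kopell's lemma [K], in the form given in [N, §4.1]: *let $a,b$ be commuting $C^{1+bv}$ diffeomorphisms of a half-closed interval. If $a$ has no interior fixed point and $b$ has one, then $b=\mathrm{id}$.* Part (b) of the next lemma follows [OS, Lemma 3.2].

**Lemma 7.** *Let $f\ne\mathrm{id}$ and $h$ be increasing homeomorphisms of ℝ with $hfh^{-1}=f^{-1}$.*

(a) *If the support of $f$ is unbounded above and below, then $f$ is oscillating.*

(b) *If $f,h\in G^{1+bv}$, then $h$ has no fixed point and $f$ is oscillating.*

*Proof.* The relation shows that $f-\mathrm{id}$ has opposite signs at $x$ and $h(x)$. This gives (a). It also shows that $f$ fixes every fixed point of $h$.

For (b), suppose that $h$ has a fixed point, and choose $x$ with $f(x)\neq x$. Then $x$ lies in a bump $J$ of $h$ with a finite endpoint. The map $f$ preserves $J$, commutes with $h^2$, and has a fixed point between $x$ and $h(x)$. Kopell's lemma gives $f=\mathrm{id}$ on $J$, a contradiction.

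So $h$ has no fixed point. The support of $f$ is $h$-invariant, hence unbounded above and below, and (a) applies. ∎

*Proof of Theorem A.* Suppose $C(f)C(f)=G^r$. Then this product contains the identity, so $f$ is reversible. The maps equal to the identity near a given end form a proper normal subgroup, so the support of $f$ is unbounded above and below.

Conversely, such an $f$ is oscillating by Lemma 7(a), and $C(f^{-1})=C(f)$. Theorem B with $g=f$ shows that $C(f)C(f)$ contains every $F\neq\mathrm{id}$. It also contains $ff^{-1}=\mathrm{id}$.

Such maps $f$ exist: take a nontrivial diffeomorphism of $[0,1]$ equal to the identity near the endpoints, and extend it by (1). Hence $m(r)=2$. The last assertion follows from Lemma 7(b). ∎

## 6. Proof of Theorem C

Let $f_*$ be the time-one map of the vector field $\sin(\pi x)\,\partial_x$. It is analytic and satisfies (1). So each of the three groups in Theorem C has a nontrivial reversible element.

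### Part 1 for $r=2$ and $r=1+bv$

By Lemma 7(b) and Theorem B, $C(f)C(f)$ contains every element with noncompact support. If $F$ has compact support, then $Ff$ does not, and so $F=(Ff)f^{-1}\in C(f)^3$.

### Part 1 for $r=\omega$

Call a smooth diffeomorphism of ℝ *simple* if it has no fixed point, or has exactly one and its derivative there is not 1. Its *type* is the sign of its displacement in the first case, and the multiplier at the fixed point in the second.

Simple analytic maps of the same type are conjugate in $G^\omega$. If there is a fixed point, Koenigs' local linearisation extends to ℝ by iteration. If there is none, the quotient of ℝ by the map is an analytic circle. By the Morrey–Grauert theorem it is analytically diffeomorphic to $\mathbb R/\mathbb Z$ (see [H, Chapter 2]), and we lift this diffeomorphism.

**Claim 1.** *Let $W(a,b)$ be a word in $a^{\pm1},b^{\pm1}$ and fixed elements of $G^\omega$. If $W(a,b)$ is simple for some $a,b\in G^\infty$, then $W(\tilde a,\tilde b)$ is simple of the same type for some $\tilde a,\tilde b\in G^\omega$.*

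By Whitney's theorem [W], analytic functions are dense in $C^1(\mathbb R)$ in the fine topology. In this topology the errors in value and derivative are bounded by an arbitrary positive continuous function $\eta$.

We may also preserve finitely many 1-jets. To see this, take compactly supported smooth functions dual to the jet conditions, and approximate them by analytic functions. The approximants and their derivatives are bounded by a constant multiple of $\eta$, and their matrix of jets is invertible. A small linear combination of them therefore corrects the jets of any sufficiently close approximation.

In the fine topology, $G^1$ is open in $C^1(\mathbb R)$, and composition and inversion are continuous on $G^1$. Approximate $a$ and $b$ by $\tilde a,\tilde b\in G^\omega$. If $W(a,b)$ has a fixed point, preserve the finitely many 1-jets used in evaluating the word there. The fixed point and its multiplier then persist. No other fixed point appears nearby, since the derivative stays away from 1. None appears elsewhere, by closeness in the fine topology. This proves Claim 1.

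By Theorem A for $r=\infty$, any simple analytic map equals $afa^{-1}bfb^{-1}$ with $a,b\in G^\infty$. By Claim 1 and the classification above, it is a product of two analytic conjugates of $f$.

**Claim 2.** *For $F\in G^\omega\setminus\{\mathrm{id}\}$, there is $b\in G^\infty$ such that $Fbfb^{-1}$ is simple.*

We work in $G^\infty$ and adapt Section 4. The map $f$ is oscillating by Lemma 7(b), and the support of $F$ is ℝ. At each end, choose a sign $\sigma_\pm$ that $F-\mathrm{id}$ takes arbitrarily far out. After a smooth conjugation, (3) holds with $N=\mathbb Z$, where $\sigma_n=\sigma_-$ for $n<0$ and $\sigma_n=\sigma_+$ for $n\ge0$.

On $S_n$, define $v$ using local models of two consecutive blocks of $f$, centred at $100n-17$ and $100n+17$, the first with $s=\sigma_n$. Then $v-\mathrm{id}=\sigma_n$ at both ends of $S_n$. Since $|v-\mathrm{id}|<2$, the displacement of $u=Fv$ has sign $\sigma_n$ throughout $S_n$.

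If $\sigma_-\ne\sigma_+$, we make an exception on $S_0$. There we use the table of Step 2 with $s=\sigma_-$. For $v$ we take a local model of a block of $f$. For $u$ we take a local model whose block is a single hyperbolic fixed point.

The positions reserved for blocks of $v$ are alternately attracting and repelling, so we can fill them with all the blocks of $f$ in order. Fill the gaps as in Step 2. Then $v$ is $f$-marked and $u$ is simple.

Correct every frame bump of $v$ at its right endpoint, using Lemma 5 with $z=u$. These modifications are locally finite. They create no fixed point of $u$ and do not change $u$ near its fixed point, if it has one. Lemma 3 now proves Claim 2.

By Claim 1, we may take $b$ analytic in Claim 2. Then $Fbfb^{-1}\in C(f)^2$ in $G^\omega$. Since $f$ is reversible, $F\in C(f)^3$. Finally, $\mathrm{id}\in C(f)^2$.

### Part 2

By Part 1, it suffices to find an element of $G^{1+bv}$ that is not a product of two reversible elements. We use Mather's homomorphism [M3]. For $w\in G^{1+bv}$, put
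$$\Phi_w(p,q)=\int_p^q(\log w')'(x)\,dx,$$
where the outer derivative is taken almost everywhere. The chain rule gives
$$\Phi_{ab}(p,q)=\Phi_a(b(p),b(q))+\Phi_b(p,q).\tag{5}$$

Let $w\neq\mathrm{id}$ satisfy $hwh^{-1}=w^{-1}$. The set $\operatorname{Fix}(w)$ is nonempty and $h$-invariant, and $h$ has no fixed point, by Lemma 7. For $p,q\in\operatorname{Fix}(w)$, equation (5) gives $\Phi_w(h(p),h(q))=-\Phi_w(p,q)$. Hence the continuous function $\psi_w(p)=\frac12\Phi_w(h(p),p)$ on $\operatorname{Fix}(w)$ satisfies
$$\psi_w(q)-\psi_w(p)=\Phi_w(p,q),\qquad \psi_w(h(p))=-\psi_w(p).\tag{6}$$
In particular, the values of $\psi_w$ on any half-line form a nonempty bounded set that is symmetric about 0.

Now suppose $F=uv^{-1}\ne\mathrm{id}$ has compact support, with $u$ and $v$ reversible. Then $u=v$ near both ends, and neither is the identity, by Lemma 7(b). By (6), $\psi_u-\psi_v$ is constant near each end. The symmetry of the sets of values forces both constants to vanish.

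So $\Phi_u(p,q)=\Phi_v(p,q)$ for common fixed points $p\ll0\ll q$. Applying (5) to $u=Fv$ gives
$$\int_{\mathbb R}(\log F')'\,dx=0.$$

This fails for some $F\in G_c^{1+bv}$. Let $c$ be the Cantor function, extended by constants outside $[0,1]$. Choose a smooth function $\rho$, equal to 0 near $-\infty$ and to 1 near $+\infty$, with $\int(e^{c-\rho}-1)=0$. The compactly supported $F$ with $F'=e^{c-\rho}$ has $\int(\log F')'=-1$.

### Part 3

If $G^2_c$ is perfect, the proof of Theorem A applies unchanged.

Conversely, suppose that $C(f_*)C(f_*)=G^2$. The subgroup $H=[G^2_c,G^2_c]$ is normal in $G^2$. Every $F\in G^2_c$ is conjugate to some $[c,f_*]$, where $c\in G^2$ commutes with $f_*$ outside a compact set. It suffices to show that $[c,f_*]\in H$.

On $(n-1,n+1)$, the coordinate $y=\tan(\pi(x-n)/2)$ turns $f_*$ into the dilation $y\mapsto e^{(-1)^n\pi}y$. For large $|n|$, the map $c$ carries this interval onto another such interval, whose centre has the same parity. In these coordinates, $c$ is a $C^1$ map commuting with a dilation of ratio $\lambda=e^{-\pi}$. So
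$$c(y)=\lim_{k\to\infty}\lambda^{-k}c(\lambda^ky)=c'(0)\,y.$$

Thus $c$ is smooth outside a compact set. By Lemma 1(a), we can write $c=c_0c_1$ with $c_0\in G_c^2$ and $c_1\in G^\infty$. Then
$$[c,f_*]=c_0\,[c_1,f_*]\,c_0^{-1}\cdot[c_0,f_*].$$
The element $[c_1,f_*]$ lies in the perfect group $G^\infty_c$, hence in $H$. Also $[c_0,f_*]=[c_0,k]\in H$, where $k\in G_c^2$ is any map that agrees with $f_*$ near the support of $c_0$. Therefore $[c,f_*]\in H$, and $G_c^2$ is perfect. ∎
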